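\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[$G$-bundles with arbitrary second Chern class]{$G$-bundles on Abelian surfaces with arbitrary second Chern class, and their hyperk\"ahler models.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\sEnd}{\mathcal{E}\!\mathit{nd}}
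\newcommand{\sExt}{\mathcal{E}\!\mathit{xt}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
Let $G$ be a compact, simple, simply connected Lie group. Bryan, Donagi and Leung showed that the moduli space of flat $G$-bundles on an Abelian surface has a hyperk\"ahler resolution only for $SU(n)$ and $Sp(n)$. We remove the hypothesis of flatness.

For every $k>0$ and every polarization, the Uhlenbeck compactification of the moduli space of stable $G^{\CC}$-bundles with $c_2=k$, if non-empty, has a hyperk\"ahler resolution exactly when $G=SU(n)$ and either $\gcd(n,k)=1$ or $n=k=2$. In all other cases the moduli space is not even birational to a compact hyperk\"ahler manifold.

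The answer is different for the orthogonal groups. In particular, we obtain O'Grady's tenfold from $O(8)$-bundles on an Abelian surface.
\end{abstract}

\maketitle

\section{The results and the guiding examples.}

Moduli spaces of vector bundles on symplectic surfaces are the main source of compact hyperk\"ahler manifolds. Bryan, Donagi and Leung \cite{BDL} asked what other structure groups produce. They proved that the moduli space of flat $G$-bundles on an Abelian surface $A$ has a hyperk\"ahler resolution if and only if $G$ is $SU(n)$ or $Sp(n)$.

Flat bundles are the case $c_2=0$. This paper settles all the other values of $c_2$. Write $M=M_G(A,k)$ for the moduli space of stable $G^{\CC}$-bundles with $c_2=k$, which is empty for $k<0$. Write $\Mbar$ for its normalized Uhlenbeck compactification, and $K$ for the factor of $M$ that remains when the translations of $A$ are split off. Precise definitions follow the statement.

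\begin{thm}\label{thm:main}
Let $G$ be a compact, simple, simply connected Lie group, let $(A,H)$ be any polarized Abelian surface, and let $k\geq 1$. If $G$ is $SU(n)$ or $Sp(n)$, assume $k\geq2$, since otherwise $M$ is empty. Then
\begin{enumerate}
\item $\Mbar$ has a hyperk\"ahler resolution if and only if $G=SU(n)$ and either $\gcd(n,k)=1$ or $n=k=2$ (Theorem~\ref{thm:class});
\item in every other case, neither $M$ nor $K$ is birational to a hyperk\"ahler manifold (Theorem~\ref{thm:class}). These varieties are irreducible (Theorem~\ref{thm:irr}), so no component is left unaccounted for.
\end{enumerate}
\end{thm}

The hypothesis on $G$ cannot simply be dropped. We show in Theorem~\ref{thm:orth} that bundles with structure group $SO(2n+1)$ give manifolds of $K3^{[2n-2]}$ type, and that bundles with structure group $O(8)$ give O'Grady's tenfold. We do not carry out a classification for groups that are not simply connected.

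\subsection{Notation}
The group $G$ has rank $r$, complexified Lie algebra $\fg$, Weyl group $W$ and coroot lattice $\Lambda$, and we put $T=\Lambda\otimes\CC^*$. Let $g_0=1$ and let $g_1,\dots,g_r$ be the coefficients of the coroot of the highest root. The dual Coxeter number is $h^\vee=\sum g_i$, so $h^\vee\geq r+1$, with equality exactly for $SU(n)$ and $Sp(n)$. We regard $Sp(1)$, $Spin(5)$, $Spin(6)$ as $SU(2)$, $Sp(2)$, $SU(4)$.

A \emph{$G$-bundle} is a holomorphic principal $G^{\CC}$-bundle $P$, and $\fm_P$ is the vector bundle associated to a representation $\fm$. The \emph{charge} $k=c_2(P)$ is normalized by $c_2(\fg_P)=2d$, where
\[
d=kh^\vee .
\]
We call $(G,k)$ \emph{admissible} if it satisfies the hypotheses of Theorem~\ref{thm:main}. Stability means slope stability unless we say otherwise. A \emph{hyperk\"ahler manifold} is a compact K\"ahler manifold with a holomorphic symplectic form; it need not be irreducible.

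Summing the zero-cycle $c_2(\fg_P)$ gives a map $a:M\to A$. Translating $P$ by $x$ adds $2dx$ to $a(P)$. We let $K$ be a connected component of a fiber of $a$, so that $A\times K\to M$ is finite and \'etale.

\subsection{Questions.}
The first question below is the one posed in \cite{BDL} for $k=0$.

\begin{question}\label{q1}
For which $G$ and $k$ does $\Mbar$ have a resolution on which the natural two-form of $M$ is holomorphic symplectic?
\end{question}

For $k>0$ there are many ways to compactify $M$, and a negative answer might only reflect a poor choice. So we also ask:

\begin{question}\label{q2}
When does $M$, or $K$, have any birational model that is hyperk\"ahler?
\end{question}

Theorem~\ref{thm:main} says that the two questions have the same answer.

\subsection{The case of $SU(n)$}\label{ss:su}
This case rests on known results. Let $H$ be generic, and let $M^{\mathrm{ss}}$ be the moduli space of Gieseker semistable sheaves with trivial determinant and Chern character $v=(n,0,-k)$, $k\geq2$. It is an \'etale locally trivial fibration over $A$, whose fiber $K_v$ is an irreducible projective variety with symplectic singularities. There are three possibilities.
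\begin{itemize}
\item If $\gcd(n,k)=1$, then $M^{\mathrm{ss}}$ and $K_v$ are hyperk\"ahler, and $K_v$ is of generalized Kummer type \cite{Muk2,Yos}.
\item If $n=k=2$, then blowing up the reduced singular loci gives hyperk\"ahler resolutions of both, and that of $K_v$ is O'Grady's sixfold \cite{OG2,LS}.
\item Otherwise $K_v$ has no crepant resolution \cite{KLS,PR}; see also \cite{CK}.
\end{itemize}

\subsection{The general case}
As in \cite{BDL}, the obstruction for the other groups is a quotient singularity such as $\CC^{4}/\pm1$. We show that one such point, on any partial compactification where the symplectic volume form has no zeros, excludes all hyperk\"ahler models (Lemma~\ref{lem:mmp}).

For $Spin(N)$ and the exceptional groups we find such points in $M$ itself, for every $k\geq1$. For $Sp(n)$ this is impossible when $k$ is $2$ or $3$, because $M$ is then smooth. We find the singularity on the boundary instead, using a point instanton for $k\geq3$ and the Fourier--Mukai transform for $k=2$.

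\subsection{Earlier work}
Spaces of flat bundles, and the closely related character varieties and Higgs moduli spaces, have been studied further in \cite{Tha,FGZ,BFG}. The equality of Hodge numbers checked in \cite{BDL} is now a general theorem \cite{Yas}. For large $k$, stable bundles were constructed by Taubes \cite{Tau} and Balaji \cite{Bal}, and Balaji gave an algebraic Uhlenbeck compactification.

Several of our tools are borrowed. Moving bundles along twistor lines is an idea of Verbitsky \cite{Ver}, applied to moduli of sheaves in \cite{PT}. The spectral description of bundles on an elliptic fibration is due to Friedman, Morgan and Witten \cite{FMW} and to Donagi and Gaitsgory \cite{Don,DG}. Our treatment of its general fiber follows that of the Hitchin map by Faltings \cite{Fal}.

\section{$G$-bundles, the symplectic form, and birational models.}

\subsection{Stable bundles and instantons}
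A $G$-bundle is stable if, for each reduction to a proper parabolic subgroup away from finitely many points, the bundle $\fn$ of nilradicals has $c_1(\fn)\cdot H<0$. This makes sense for any semisimple group, and for any two-dimensional complex torus with a K\"ahler class.

We use the Kobayashi--Hitchin correspondence \cite{RS,AB,LT} in the following form. Polystable bundles correspond to anti-self-dual connections for the flat K\"ahler metric. Such a bundle is stable exactly when $H^0(\fg_P)=0$, and on stable bundles the correspondence is a homeomorphism of moduli spaces. A vector bundle $V$ associated to an anti-self-dual connection is polystable of degree zero, its holomorphic sections are parallel, and
\begin{equation}\label{eq:energy}
\chi(V)=\ch_2(V)\leq 0,\quad\text{with equality if and only if $V$ is flat.}
\end{equation}

If $P$ is stable then $H^2(\fg_P)=0$ by duality. So the stack $\mathcal{M}$ of stable bundles of charge $k$ is a smooth Deligne--Mumford stack of dimension $2d$. Its coarse space $M$ is quasi-projective \cite{GS} and is locally modeled on $H^1(\fg_P)/\Aut P$. The Killing form and Serre duality give Mukai's symplectic form $\sigma$ on $\mathcal{M}$.

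\begin{lemma}\label{lem:codim}
Let $\gamma$ be a non-central automorphism of a stable $G$-bundle $P$ of charge $k$. Its centralizer in $G$ is connected and semisimple, and contains the holonomy. If its simple factors have dual Coxeter numbers $h_j^\vee$, then the fixed subspace of $\gamma$ in $H^1(\fg_P)$ has codimension at least $2k(h^\vee-\max h_j^\vee)$.
\end{lemma}
\textsc{Proof:} The centralizer contains the holonomy because $\gamma$ is parallel, and it is connected because $G$ is simply connected. Its center is finite since $H^0(\fg_P)=0$. Its simple factors carry charges $k_j\in\QQ$, which are non-negative by \eqref{eq:energy}. We have $k=\sum I_jk_j$, where $I_j\geq1$ are the Dynkin indices. The fixed subspace has dimension $\sum 2k_jh_j^\vee\leq 2k\max h_j^\vee$. \qed

\begin{lemma}\label{lem:vect}
A general deformation of a stable, non-flat $SO(n)$- or $Sp(n)$-bundle is stable as a vector bundle.
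\end{lemma}
\textsc{Proof:} The vector bundle is an orthogonal sum of pairwise non-isomorphic stable bundles, and its isometries are the sign changes. If it splits as $V'\perp V''$, the isometry $(1,-1)$ acts by $-1$ on the summand $H^1(V'\otimes V'')$ of the deformation space. This summand is non-zero by \eqref{eq:energy}. Hence a general deformation has no isometries but $\pm1$. \qed

\subsection{The Fourier--Mukai transform}\label{ss:fm}
Let $V$ be a non-flat stable vector bundle of degree zero. Its Fourier--Mukai transform $\widehat V$ is a vector bundle of rank $-\chi(V)$ on the dual surface $\widehat A$, with the same self-extensions as $V$ \cite{Muk1}. A line bundle $L$ has $\chi(\sEnd L)=0$, so \eqref{eq:energy} gives
\begin{equation}\label{eq:chi1}
\chi(V)=-1\quad\Longrightarrow\quad \sEnd V\text{ is flat.}
\end{equation}
In particular no stable vector bundle has $c_1=0$ and $c_2=1$. This is the well known reason why $M$ is empty for $SU(n)$ and $Sp(n)$ when $k=1$ \cite{BvB}.

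For $n,c\geq2$ the transform is an isomorphism between the moduli spaces of stable bundles with $\ch=(n,0,-c)$ on $A$ and with $\ch=(c,0,-n)$ on $\widehat A$, for the dual polarization (\cite{BvB}, \cite[\S3.2]{DK}). It turns translation by $x\in A$ into tensor product with a line bundle $L_x\in\Pic^0\widehat A\cong A$. It takes $V^\vee$ to $\iota^*\widehat V^\vee$, where $\iota=-1_{\widehat A}$.

\subsection{The symplectic form and zero-cycles}
A flat family $\F$ of sheaves on $A$, over a smooth irreducible variety $S$, has a Mukai form $\sigma_\F$ on $S$. For a family of adjoint bundles this is the pull-back of $\sigma$. The next lemma is Mumford's argument \cite{Mum}.

\begin{lemma}\label{lem:mum}
\textup{(1)} The form $\sigma_\F$ extends holomorphically to any smooth projective compactification of $S$.

\textup{(2)} Suppose that each $\ch_2(\F_s)\in CH_0(A)_\QQ$ is represented in one of countably many algebraic families of zero-cycles, with parameter varieties $S_i$. Then $\sigma_\F$ has rank at most $\sup\dim S_i$. If all these cycles are supported on one curve, then $\sigma_\F=0$.
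\end{lemma}
\textsc{Proof:} Up to a constant, $\sigma_\F$ is the component of $\ch_2(\F)\in H^2(S\times A,\Omega^2)$ in $H^0(S,\Omega^2_S)\otimes H^2(A,\OO)$ \cite[Ch.~10]{HL}. It is thus Mumford's form for the family of cycles $\ch_2(\F_s)$. For (1), extend $\F$ to a coherent sheaf over the compactification.

For (2), rational equivalence defines a countable union of closed subvarieties of the $S\times S_i$. One of them dominates $S$. On a resolution of it, the forms pulled back from $S$ and from $S_i$ agree, by Mumford's theorem. For cycles on a fixed curve the second form vanishes, since a curve carries no two-forms. \qed

\subsection{A criterion}
A rational form of top degree is square integrable exactly when it is holomorphic on smooth projective models. Call a normal quasi-projective variety a \emph{partial model} if its smooth locus carries an algebraic volume form that is nowhere zero and square integrable. By Lemma~\ref{lem:mum}(1), applied to an \'etale chart of $\mathcal{M}$, the form $\sigma^d$ makes each component of $M$ a partial model.

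For projective varieties the following is known; compare \cite{Nam,GLR}. We need it without compactness.

\begin{lemma}\label{lem:mmp}
A partial model $U$ that is birational to a hyperk\"ahler manifold $X$ has a projective crepant resolution.
\end{lemma}
\textsc{Proof:} The manifold $X$ is K\"ahler and Moishezon, hence projective. The volume form $\Omega$ shows that $U$ has canonical singularities. Resolve a projective compactification $\overline U$ and run the minimal model program over $\overline U$ \cite{BCHM}. We get a projective, $\QQ$-factorial, terminal variety $X_0$ in which the preimage $U'$ of $U$ is crepant over $U$. The canonical divisor $D=\operatorname{div}\Omega$ of $X_0$ is effective and disjoint from $U'$.

Now $X$ is a good minimal model of $X_0$. So a minimal model program with ample scaling for $X_0$ terminates \cite{Lai}, say with $X_1$. At each step the contracted curves are negative on the transform of $D$, so they lie in it. Therefore $U'$ is an open subset of $X_1$.

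The minimal models $X$ and $X_1$ are connected by flops \cite{Kaw}. Namikawa \cite[Corollary 1]{Nam} proved that if one $\QQ$-factorial terminalization of a projective symplectic variety is smooth, then all are. Applying this to each flop, we find that $X_1$, and hence $U'$, is smooth. \qed

\begin{defn}
A \emph{bad point} is a point locally modeled on $\CC^{2e}/\Gamma$, where $\Gamma\neq1$ is a finite symplectic group whose non-identity elements have fixed subspaces of codimension at least $4$.
\end{defn}

A bad point is a terminal, $\QQ$-factorial singularity. So a variety with a bad point has no projective crepant resolution.

\section{Irreducibility and the Uhlenbeck compactification.}

In this section $(G,k)$ is admissible. The following theorem allows us to test the whole moduli space at a single point and for a single polarization.

\begin{thm}\label{thm:irr}
For every $(A,H)$, the space $M$ is irreducible of dimension $2d$. Its birational type, with the action of $A$, does not depend on $H$. The complement of $M$ in $\Mbar$ has codimension at least $2$.
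\end{thm}

\subsection{Changing the surface}
A flat conformal structure on the oriented four-torus is the same as a positive three-plane $\Pi\subset H^2(T^4,\RR)\cong\RR^{3,3}$, namely its space of self-dual classes. Call it \emph{generic} if $\Pi$ is orthogonal to no integral class $\xi$ with
\[
-4d\dim G\leq\xi^2<0 .
\]
We call a K\"ahler class generic if its flat metric is.

\begin{lemma}\label{lem:chamber}
On a fixed complex torus, the set of stable bundles of charge $k$ is constant along a path $\omega_t$ of generic K\"ahler classes.
\end{lemma}
\textsc{Proof:} Stability of $P$ is open in the K\"ahler class, by the implicit function theorem for the Hermite--Einstein equation. Suppose it fails at a limit $\omega$ of classes $\omega_t$ where it holds. Then $\fg_P$ is $\omega$-semistable. Some parabolic reduction gives a saturated subsheaf $\fn\subset\fg_P$ whose class $\xi=c_1(\fn)$ has $\xi\cdot\omega=0$ and $\xi\cdot\omega_t<0$. So $\xi\neq0$, and $\xi^2<0$ by the Hodge index theorem. Bogomolov's inequality for the semistable sheaves $\fn$ and $\fg_P/\fn$ gives $-2d=\ch_2(\fg_P)\leq\xi^2/(2\dim G)$. Thus $\omega$ is not generic. \qed

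\begin{prop}\label{prop:twistor}
The spaces $M$ for any two generic pairs $(A,H)$ are homeomorphic, by a map that preserves bad points.
\end{prop}
\textsc{Proof:} Let $I(\Pi)$ be the moduli space of anti-self-dual connections of charge $k$ with finite stabilizer. The non-generic $\Pi$ form a locally finite union of submanifolds of codimension $3$. So the generic ones form a connected open set, and it suffices to compare nearby generic planes.

Two such planes are joined by three short paths of generic planes, obtained by moving the vectors of a basis one at a time. Along each path a positive two-plane stays fixed. With an orientation, this two-plane defines a complex structure for which all metrics of the path are K\"ahler. By Lemma~\ref{lem:chamber}, the spaces $I(\Pi)$ along the path are all homeomorphic to one moduli space of stable bundles. This identification matches the stabilizers, and their real representations on the deformation spaces. \qed

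\subsection{A product of elliptic curves}\label{ss:product}
Let $A=E\times C$, where $E$ and $C$ are non-isogenous elliptic curves. Write $E_c=E\times\{c\}$, let $f$ be its class, and let $s$ be the class of $\{0\}\times C$. The classes $H_t=s+tf$ are generic for all $t>2d\dim G$, so they all define the same stable bundles. Letting $t\to\infty$ gives two facts.
\begin{itemize}
\item[(i)] A stable bundle is semistable on the general fiber $E_c$.
\item[(ii)] A bundle is stable if all its proper parabolic reductions have $c_1(\fn)\cdot f<0$.
\end{itemize}
For (ii), note that the $H_1$-degrees of subsheaves of $\fg_P$ are bounded above.

Let $Y=\Lambda\otimes\Pic^0E$, and let $\Theta$ be the positive generator of $\Pic\Bun_G(E)$. The bundle $\Theta^{2h^\vee}$ is the inverse determinant of cohomology of the adjoint bundle \cite{LaS}. By the elliptic Chevalley isomorphism \cite[\S1]{Dav} and Looijenga's theorem \cite{Loo},
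\begin{equation}\label{eq:chev}
\bigoplus_m H^0(\Bun_G(E),\Theta^m)=\bigoplus_m H^0(Y,\Theta^m)^W=\CC[z_0,\dots,z_r],\qquad \deg z_i=g_i .
\end{equation}
The common zeros of the $z_i$ are exactly the unstable bundles \cite[\S1]{Dav}.

A bundle $P$ on $A$ is a map $C\to\Bun_G(E)$. Pulling back $\Theta$ and the $z_i$ gives a line bundle $L$ on $C$ and sections $b_i\in H^0(L^{g_i})$. Since $\chi(\fg_P)=-2h^\vee c_2(P)$, the degree of $L$ is the charge of $P$. Let $\mathcal{Q}$ be the stack of all $b=(L,b_0,\dots,b_r)$ with $\deg L=k$ and some $b_i\neq0$. It is irreducible of dimension $1+\sum kg_i-1=d$. By (i) we have a morphism
\[
\phi:\mathcal{M}\to\mathcal{Q}.
\]

\begin{lemma}\label{lem:iso}
Every fiber of $\phi$ has dimension at most $d$.
\end{lemma}
\textsc{Proof:} A point $b$ defines a map $C\to Y/W$, which lifts to $y:C'\to Y$ on a smooth finite cover $C'$. For each weight $\alpha$ of $\fg$, the map $\alpha\circ y$ defines a line bundle $\mathcal{L}_\alpha$ on $E\times C'$.

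Let $\phi(P)=b$. On the generic fiber of $E\times C'\to C'$, the pull-back of $\fg_P$ is an iterated extension of the $\mathcal{L}_\alpha$. Saturating this filtration gives graded pieces $\mathcal{L}_\alpha\otimes N\otimes I_Z$, with $N\in\Pic C'$ and $Z$ finite. A subsheaf of degree zero in a semistable bundle of degree zero on $E$ is a subbundle. So $Z$ lies over the common zeros of the $b_i$. Each piece has
\[
\ch_2=\tfrac12c_1(\mathcal{L}_\alpha)^2+c_1(\mathcal{L}_\alpha)c_1(N)-[Z].
\]
Choose divisors representing the $\mathcal{L}_\alpha$ and push forward to $A$. We find that $\ch_2(\fg_P)$ is supported on a curve that depends only on $b$. By Lemma~\ref{lem:mum}(2) the fiber is isotropic for $\sigma$. \qed

\begin{lemma}\label{lem:prym}
For general $b\in\mathcal{Q}$, the fiber $\phi^{-1}(b)$ is non-empty and has connected image in $M$.
\end{lemma}

This is proved in the appendix. By Lemma~\ref{lem:iso}, every connected component of $\mathcal{M}$ dominates $\mathcal{Q}$. By Lemma~\ref{lem:prym} there is then exactly one component. Proposition~\ref{prop:twistor} shows that $M$ is non-empty and connected for every generic $(A,H)$. Being normal, it is irreducible.

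\subsection{Arbitrary polarizations}
A \emph{boundary pair} $(P',Z)$ consists of an effective zero-cycle $Z$ of degree $\ell\geq0$ and a polystable $G$-bundle $P'$ of charge $k-\ell$, where $P'$ is not stable if $\ell=0$. The following count is also proved in the appendix.

\begin{lemma}\label{lem:bdry}
For any $H$, the boundary pairs are parameterized by countably many varieties of dimension at most $2d-2$.
\end{lemma}

Let $P$ be semistable of charge $k$, but not stable. A Jordan--H\"older reduction, defined away from finitely many points, gives a polystable bundle $P'$ that is not stable. It also gives a filtration of $\fg_P$ whose graded sheaf has finite colength in $\fg_{P'}$. Up to sign, the colength at $x$ is the class in $\pi_3(GL(\fg))=\ZZ$ of the resulting $C^\infty$ isomorphism $\fg_P\cong\fg_{P'}$ on a small sphere around $x$. This isomorphism comes from one of $G$-bundles, and $\pi_3(G)\to\pi_3(GL(\fg))$ is multiplication by $2h^\vee$. Hence there is a boundary pair with
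\begin{equation}\label{eq:JH}
\ch_2(\fg_P)=\ch_2(\fg_{P'})-2h^\vee Z\quad\text{in }CH_0(A)_\QQ .
\end{equation}

Given $H$, choose an ample $H'$ such that the segment $(H,H']$ is generic. Then $M_H$ is an open subset of $M_{H'}$, and all bundles in $M_{H'}$ are $H$-semistable. If none were $H$-stable, then \eqref{eq:JH} and Lemmas \ref{lem:mum} and \ref{lem:bdry} would make $\sigma$ degenerate. So $M_H$ is dense in $M_{H'}$. As the ample cone is connected, the first two assertions of Theorem~\ref{thm:irr} follow.

\subsection{The compactification}\label{ss:uhl}
We use Tajakka's form \cite{Taj} of Li's algebraic Uhlenbeck space \cite{Li}. Consider complexes with $\ch=(n,0,-c)$ that are iterated extensions of stable vector bundles of degree zero and of objects $\OO_x[-1]$. They form an open substack of the stack of complexes, which contains the semistable torsion free sheaves. This substack has a projective good moduli space $\mathcal{U}(n,c)$, whose points are the direct sums of such objects.

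The map $M\to\mathcal{U}(\dim G,2d)$, $P\mapsto\fg_P$, has finite fibers. Indeed, the polystable bundle $\fg_P$ is constant on a fiber, and $H^1(\fg_P)$ is a direct summand of $H^1(\sEnd\,\fg_P)$. We define $\Mbar$ to be the normalization of the closure of the image in the function field of $M$. It contains $M$ as an open set, by Zariski's main theorem.

Approach a point of $\Mbar\setminus M$ along a curve in $M$. By properness of the moduli space of principal sheaves (\cite{GS}; compare \cite{Bal}), after a base change the adjoint bundles extend to a flat family of semistable torsion free sheaves. The $G$-structure extends wherever this family is locally free. Applying the argument for \eqref{eq:JH} to this degeneration and to its limit, we see that the limit in $\mathcal{U}(\dim G,2d)$ is given by a polystable bundle $\fg_{P'}$ and a cycle $2h^\vee Z$. If $Z$ were zero and $P'$ stable, the limit would lie in $M$. So $(P',Z)$ is a boundary pair, and Lemma~\ref{lem:bdry} completes the proof of Theorem~\ref{thm:irr}. \qed

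\section{Hyperk\"ahler models.}

\begin{thm}\label{thm:class}
For admissible $(G,k)$ and any $(A,H)$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Mbar$ has a hyperk\"ahler resolution.
\item[(b)] $M$ is birational to a hyperk\"ahler manifold.
\item[(c)] $K$ is birational to a hyperk\"ahler manifold.
\item[(d)] $G=SU(n)$, and either $\gcd(n,k)=1$ or $n=k=2$.
\end{itemize}
\end{thm}

The main step is the following.

\begin{prop}\label{prop:bad}
If $(G,k)$ is admissible, $G\neq SU(n)$, and $H$ is generic, then $M$ is $A$-equivariantly birational to a partial model $U$ that has an action of $A$ and a bad point.
\end{prop}

\textsc{Proof of Theorem~\ref{thm:class}:} By Theorem~\ref{thm:irr}, $\sigma^d$ makes $\Mbar$ a partial model. The form $\sigma$ extends to any resolution by Lemma~\ref{lem:mum}(1), and it is non-degenerate on a crepant one. So (a) and (b) are equivalent by Lemma~\ref{lem:mmp}. Conditions (b) and (c) do not depend on $H$, so we take $H$ generic.

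Let $G=SU(n)$. Then $M$ and $K$ are birational to the spaces $M^{\mathrm{ss}}$ and $K_v$ of \S\ref{ss:su}, which are partial models. A crepant resolution of $M^{\mathrm{ss}}$ restricts to one of a general fiber $K_v$. Thus the list in \S\ref{ss:su} and Lemma~\ref{lem:mmp} show that (b), (c) and (d) are equivalent.

For other $G$, take $U$ as in Proposition~\ref{prop:bad}. Lemma~\ref{lem:mmp} rules out (b). Since $U$ has rational singularities, $a$ extends to a morphism $U\to A$. A component $K_U$ of a fiber is birational to $K$, and $A\times K_U\to U$ is a finite \'etale cover. So $A\times K_U$ is a partial model with a bad point, which rules out (c). \qed

\medskip
The rest of the section proves Proposition~\ref{prop:bad}. For the exceptional groups and $Spin(N)$ we take $U=M$. By Proposition~\ref{prop:twistor} we may then work on the surface $E\times C$ of \S\ref{ss:product}, with $t$ as large as we like.

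\subsection{The basic examples: the exceptional groups}\label{ss:exc}
Deleting one node from the extended Dynkin diagram gives the subgroup $G'\subset G^{\CC}$ of maximal rank shown in Table~\ref{tab}. There $V,Q,Q'$ are the standard representations of the factors. In each case the first factor $SL_m$ has Dynkin index one. Moreover $G'=\widetilde G'/\mu_m$, where $\mu_m$ maps onto the center of every factor, and the center of $G'$ is larger than that of $G$.

\begin{table}[ht]
\begin{tabular}{||c|c|c|l||}
\hline
$G$&$m$&$\widetilde G'$&summands of $\fg/\fg'$, up to duality\\ \hline\hline
$G_2$&$2$&$SL_2\times SL_2$&$V\otimes S^3Q$\\ \hline
$F_4$&$3$&$SL_3\times SL_3$&$V\otimes S^2Q$\\ \hline
$E_6$&$3$&$SL_3\times SL_3\times SL_3$&$V\otimes Q\otimes Q'$\\ \hline
$E_7$&$4$&$SL_4\times SL_4\times SL_2$&$V\otimes Q\otimes Q'$,\quad $\wedge^2V\otimes\wedge^2Q$\\ \hline
$E_8$&$5$&$SL_5\times SL_5$&$V\otimes\wedge^2Q$,\quad $\wedge^2V\otimes Q^\vee$\\ \hline
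\end{tabular}
\vspace{.1in}
\caption{The subgroups used for the basic examples.}\label{tab}
\end{table}

We put all the charge in the first factor. Let $B$ be a stable bundle on $E$ of rank $m$ and degree $-1$. There is a surjection $B\to\OO_E$, and its kernel $B'$ is stable of degree $-1$. Choose distinct points $c_1,\dots,c_{mk}\in C$ and set
\[
V=\Ker\Big(p_E^*B\to\bigoplus_i\OO_{E_{c_i}}\Big).
\]
This bundle is stable on the general fiber, hence stable for large $t$. We have $\ch(V)=(m,-s-mkf,0)$, so $\chi(\sEnd V)=-2mk$ and $\mathbf{P}(V)$ has charge $k$. The restriction $V|_{E_{c_1}}$ is an extension of $B'$ by $\OO$, and $\Ext^1(B',\OO)=0$, so
\begin{equation}\label{eq:jump}
V|_{E_{c_1}}\cong\OO\oplus B'.
\end{equation}

The class $w=c_1(V)\bmod m$ is pulled back from a generator of $H^2(E,\mu_m)$. For each other factor $SL_{m'}$, pull back from $E$ the projectivization of a stable bundle of rank $m'$ whose class is the image of $w$. Its degree is prime to $m'$, and this projective bundle is flat and irreducible. By the choice of classes, the product of all these projective bundles lifts to a $G'$-bundle. Let $P$ be the induced $G$-bundle. It has charge $k$, an anti-self-dual connection, and $H^0(\fg'_P)=0$.

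We claim that $H^0(\fg_P)=0$. Each summand in Table~\ref{tab}, or its dual, gives a polystable bundle of degree zero of the form $\wedge^jV\otimes R$, with $0<j<m$ and $R$ projectively flat. A non-zero section would split off a copy of $\OO$. But by \eqref{eq:jump}, the restriction to $E_{c_1}$ is the sum of two semistable bundles, of slopes
\[
\frac jm-\frac{j-1}{m-1}>0\qquad\text{and}\qquad\frac jm-\frac{j}{m-1}<0 .
\]
It has no trivial summand, which proves the claim.

So $P$ is stable, and the center of $G'$ gives it a non-central automorphism. For $G_2,F_4,E_6,E_7,E_8$ we have $h^\vee=4,9,12,18,30$. The numbers $h_j^\vee$ in Lemma~\ref{lem:codim} are at most $3,7,6,10,18$ respectively. Thus every non-central automorphism has a fixed subspace of codimension at least $4$, unless $G=G_2$, $k=1$, and the centralizer is $SU(3)$. That would give a stable $SU(3)$-bundle of charge one, and there is none. Hence $P$ is a bad point.

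\subsection{Propagating the example to $Spin(N)$}
Let $N\geq7$. The construction above, with $m=2$ and $G'=SO(4,\CC)$, gives a stable $SO(4)$-bundle with $w_2=w$ and $c_2=2k$. By Lemma~\ref{lem:vect} we may deform it to a stable vector bundle. Adding $\OO$ then gives a stable $SO(5)$-bundle, and we repeat. In this way we get, in every rank $\geq4$, a special orthogonal bundle $V'$ with $w_2=w$ and $c_2=2k$ that is stable as a vector bundle.

The traceless endomorphisms of $p_E^*B$ form the sum $L_1\oplus L_2\oplus L_3$ of the three line bundles of order two pulled back from $E$. This orthogonal bundle also has $w_2=w$. Let $F$ be this bundle if $N$ is odd, and its sum with $\OO$ if $N$ is even. Take $V'$ of the even rank $N-\rk F\geq4$. Then $V'\perp F$ lifts to a stable $Spin(N)$-bundle $P$ of charge $k$.

The isometry $(-1_{V'},1_F)$ lifts to an automorphism $\gamma$ of $P$, as it comes from the center of a connected subgroup containing the holonomy. Conversely, an automorphism of $P$ acts by signs on the stable summands of $V'\perp F$. Its centralizer is connected, so both eigenbundles have trivial determinant. For even $N$ they also have even rank. These conditions force the sign to be constant on $F$. Hence $\Aut P$ acts on $H^1(\fg_P)$ through $\{1,\gamma\}$. The $(-1)$-eigenspace of $\gamma$ is $H^1(V'\otimes F)$, of dimension $2k\rk F\geq6$. So $P$ is a bad point.

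\subsection{The case of $Sp(n)$ with $k\geq3$}
Let $n\geq2$. By Theorem~\ref{thm:irr} and Lemma~\ref{lem:vect} there is a symplectic bundle $V$ of rank $2n$ and charge $k-1$ that is stable as a vector bundle. Choose $x\in A$ and consider the point
\[
\E=V\oplus\OO_x[-1]\in\mathcal{U}(2n,k).
\]
The complex $\OO_x[-1]$ is isomorphic to its derived dual, and the pairing is skew. Indeed, near $x$ it is the Koszul complex $\OO\to\OO^2\to\OO$ in degrees $-1,0,1$, paired by the wedge product. So $\E$ is a symplectic complex, in the sense of \cite{Bu}, without negative self-extensions.

The deformations and obstructions of $\E$ with its form are the skew-adjoint parts of $\Ext^1(\E,\E)$ and $\Ext^2(\E,\E)$. The space $\Ext^0(\E,\E)$ is spanned by the two projections, which are self-adjoint. By Serre duality, $\Ext^2(\E,\E)$ has no skew-adjoint part either. Thus the Kuranishi space $D$ of the symplectic complex is smooth, with tangent space
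\[
H^1(S^2V)\oplus T_xA\oplus V_x
\]
of dimension $2d$. Here $V_x$ sits as the graph of an isomorphism in
\[
\Ext^1(\OO_x[-1],V)\oplus\Ext^1(V,\OO_x[-1])=V_x\oplus V_x^\vee .
\]
The automorphism $\gamma=(1,-1)$ acts by $-1$ on $V_x$ and trivially on the other two summands. Since $2n\geq4$, the quotient $D/\gamma$ has a bad point.

We claim that $D/\gamma\to\mathcal{U}(2n,k)$ is a closed embedding of germs. By the slice theorem \cite{AHR}, the stack of \S\ref{ss:uhl} is \'etale locally $[S/(\CC^*)^2]$, with $S$ embedded equivariantly in $\Ext^1(\E,\E)$ near the origin. The map from $D$ lifts to $S$, and its differential is the inclusion of tangent spaces. Among the invariant functions on $S$ are the linear coordinates on the two diagonal blocks, and the products $u_iv_j$ of coordinates on $V_x$ and $V_x^\vee$. They pull back to $\gamma$-invariant functions on $D$. Their leading terms span the linear forms on $H^1(S^2V)\oplus T_xA$ and the quadratic forms on $V_x$. So they generate the maximal ideal of $D/\gamma$, which proves the claim.

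Where some $u_iv_j\neq0$, the orbit in $S$ is closed and its stabilizer consists of scalars. There the complex is a stable vector bundle, so it is a point of $M$. In particular the $u_iv_j$ vanish on the fixed locus $D^\gamma$, where the complexes have a non-scalar automorphism. Being invariant, they lie in the square of its ideal, and they generate this square by Nakayama's lemma. Hence $D\setminus D^\gamma$ parameterizes points of $M$.

The map $M\to\mathcal{U}(2n,k)$ is generically injective, by Lemma~\ref{lem:vect}. The normal germ $D/\gamma$ has dimension $2d$, so it is a germ of the normalization of the closure of the image. Let $U$ be this normalization, with the divisors on which $\sigma^d$ vanishes removed. None of them passes through our bad point, because $D^\gamma$ has codimension $2n$. So $U$ is the required partial model.

\subsection{The case of $Sp(n)$ with $k=2$}\label{ss:sp2}
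Let $V$ be a stable vector bundle with $\ch(V)=(N,0,-2)$. After translating $V$ we may assume that the rank two bundle $F=\widehat V$ has trivial determinant, so that $F^\vee\cong F$. By \S\ref{ss:fm},
\begin{equation}\label{eq:selfdual}
V\cong V^\vee\iff F\cong\iota^*F .
\end{equation}
The self-dual bundles normalized in this way form a smooth variety. Its dimension at $V$ is
\begin{equation}\label{eq:dims}
h^1(S^2V)-2=2N+2\qquad\text{or}\qquad h^1(\wedge^2V)-2=2N-6,
\end{equation}
according as $V$ is symplectic or orthogonal.

Take $N=2n$ with $n\geq2$. Let $\mathcal{N}$ be the quasi-projective moduli space of Gieseker stable $\iota$-linearized sheaves on $\widehat A$ with $\ch=(2,0,-2n)$ and trivial determinant \cite{Sim}; stability is tested on invariant subsheaves. Since $\iota$ is symplectic, $\mathcal{N}$ is smooth and symplectic by Mukai's argument. Its components are partial models by Lemma~\ref{lem:mum}(1). Changing the sign of the linearization is a symplectic involution $\tau$ of $\mathcal{N}$.

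Choose $L\in\Pic^0\widehat A$ with $L^2\not\cong\OO$, and a set $Z$ of $n$ points disjoint from $-Z$. Put
\[
F_1=I_Z\otimes L,\qquad F_0=F_1\oplus\iota^*F_1 .
\]
Then $F_0$ is a point of $\mathcal{N}$ fixed by $\tau$, with tangent space
\[
\Ext^1(F_1,F_1)\oplus\Ext^1(F_1,\iota^*F_1)=\CC^{2n+2}\oplus\CC^{2n}.
\]
The involution $\tau$ acts by $(1,-1)$, so $F_0$ gives a bad point of $\mathcal{N}/\tau$.

We claim that a general deformation $F$ of $F_0$ in $\mathcal{N}$ is a stable vector bundle. The space $H^2(\sEnd F_0)^\iota=H^2(\sEnd(L\oplus L^{-1}))^\iota$ is one-dimensional and maps isomorphically to $\Ext^2(F_0,F_0)^\iota$. Hence
\[
\Ext^1(F_0,F_0)^\iota\to H^0(\sExt^1(F_0,F_0))^\iota
\]
is onto, and $\mathcal{N}$ induces all local deformations of $F_0$ at the points $z\in Z$. There $F_0\cong I_z\oplus\OO$, which deforms to a free module. So $F$ is locally free. It is also semistable.

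Suppose that $F$ has a saturated line subsheaf $L'$ of degree zero. Then $c_1(L')=0$, since $H$ is generic. If $L'$ were not $\iota$-invariant, the map $L'\oplus\iota^*L'\to F$ would be injective, hence an isomorphism on taking determinants. This contradicts $c_2(F)>0$. So $L'$ is one of the sixteen line bundles with $L'^2\cong\OO$. These have no non-zero maps to $F_0$, hence none to $F$. This proves the claim.

Since $\mathcal{N}$ has dimension $4n+2$ at $F$, \eqref{eq:selfdual} and \eqref{eq:dims} show that $F$ is the transform of a symplectic bundle. The group $A[2]$ acts on $\mathcal{N}/\tau$ by tensor product. Let $\mathcal{N}'\subset\mathcal{N}/\tau$ be the orbit of the component of $F_0$, and set
\[
U=(A\times\mathcal{N}')/A[2].
\]
The action is free, so $U$ is a partial model with a bad point. A stable invariant bundle has exactly two linearizations, and $\tau$ exchanges them. Therefore sending $(x,F)$ to the inverse transform of $F\otimes L_x$ is a generically injective map $U\dashrightarrow M$. Both varieties are irreducible of dimension $4n+4$, so the map is birational. This completes the proof of Proposition~\ref{prop:bad}. \qed

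\medskip
For $n=1$ the fixed locus of $\tau$ has codimension two at $F_0$ and is no obstruction. Compare the description of O'Grady's sixfold as a rational quotient of a manifold of $K3^{[3]}$ type in \cite{MRS}.

\section{Orthogonal bundles and O'Grady's tenfold.}

The other alternative in \eqref{eq:dims} does lead to hyperk\"ahler manifolds. For a component of the moduli space of orthogonal bundles of rank $N$ with $c_2=2$ that are stable as vector bundles, let $K$ be a component of the locus $\det\widehat V\cong\OO$. We take $H$ generic for $(Spin(N),1)$.

\begin{thm}\label{thm:orth}
\textup{(1)} For odd $N\geq7$, the $SO(N)$-bundles with $w_2=0$ and $c_2=2$ give a variety $K$ birational to a manifold of $K3^{[N-3]}$ type.

\textup{(2)} For some component of the moduli space of $O(8)$-bundles with $c_2=2$, the variety $K$ is birational to O'Grady's tenfold.
\end{thm}

\textsc{Proof:} Let $V$ be such a bundle, and linearize $F=\widehat V$. The holomorphic Lefschetz formula gives
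\[
\dim\Ext^1(F,F)^\iota=2N+2-\tfrac18\sum_{p\in\widehat A[2]}\operatorname{tr}(\iota|F_p)^2 .
\]
By \eqref{eq:dims}, $\iota$ acts by a scalar on each of the sixteen fibers $F_p$. Choose the linearization that is trivial over the origin.

Let $\beta:\widetilde A\to\widehat A$ be the blow-up of the sixteen points, and let $q:\widetilde A\to X$ be the double cover of the Kummer $K3$ surface. Let $R$ be the sum of the exceptional curves over the points where $\iota$ acts by $-1$. Then $\beta^*F(-R)=q^*F_X$ for a rank two bundle $F_X$, which determines $F$. On each $(-2)$-curve coming from the blow-up, $F_X$ is $\OO^2$ or $\OO(1)^2$. This condition is open and allows the construction to be reversed. So the Mukai vector $v$ of $F_X$ has $v^2+2=2N-6$.

The bundle $F_X$ is stable for the nef class on $X$ induced by the polarization of $\widehat A$, hence for suitable generic ample classes near it. The moduli space $M_X(v)$ of semistable sheaves is irreducible \cite{KLS}, so $K$ is birational to it. For odd $N\geq7$ such $V$ exist by Theorem~\ref{thm:irr} and Lemma~\ref{lem:vect}. In that case $v$ is primitive, as it has rank two and $8\nmid v^2$. So $M_X(v)$ is of $K3^{[N-3]}$ type \cite{Yos}, which proves (1).

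For (2), recall that O'Grady's tenfold resolves $M_X(2,0,-2)$, whose general point is locally free \cite{OG1}. Let $Z_1,Z_2\subset X$ be pairs of points off the sixteen curves. A general deformation $F_X$ of $I_{Z_1}\oplus I_{Z_2}$ is locally free and trivial on these curves. It gives an invariant bundle $F$ on $\widehat A$ with $c_2=8$, which is a deformation of a sum of two proper ideal sheaves. Thus $F$ is semistable and has no non-zero maps from line bundles with $L'^2\cong\OO$. As in \S\ref{ss:sp2}, it is stable. Its inverse transform is self-dual of rank $8$. It is orthogonal by \eqref{eq:dims}, because $F$ has ten invariant moduli. The first part of the proof now applies, with $v=(2,0,-2)$. \qed

\medskip
Together with \cite{BDL} and \S\ref{ss:su}, this shows that Beauville's two series and both of O'Grady's examples all arise from principal bundles on Abelian surfaces.

\appendix
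\section{Two deferred proofs}

\subsection{The proof of Lemma~\ref{lem:prym}}
A bundle with invariant $b$ is a lift of $b$ to a map $C\to\Bun_G(E)$. We describe these lifts in the analytic topology.

\emph{Step 1: the local model.} Let $\mathcal{B}^*$ and $Y^*$ be the $\CC^*$-bundles of $\Theta^{-1}$ over the semistable locus of $\Bun_G(E)$ and over $Y$. The semistable locus has good moduli space $Y/W$. By \eqref{eq:chev}, the good moduli space of $\mathcal{B}^*$ is therefore $Y^*/W=\CC^{r+1}\setminus0$.

Let $y^*\in Y^*$ lie over $y$, and let $P_y$ be the polystable bundle on $E$ defined by $y$. The identity component $Z_y$ of $\Aut P_y$ has maximal torus $T$, and its roots are the $\alpha$ with $\alpha(y)=0$. It fixes $y^*$, because some $z_i(y^*)\neq0$.

As $Y^*/W$ is smooth, the stabilizer of $y^*$ in $W$ is generated by reflections. A reflection $s_\alpha$ fixes $y$ only if $\alpha(y)=0$, since $\alpha^\vee$ is primitive in $\Lambda$. So this stabilizer is the Weyl group of $Z_y$, and the automorphism group of the point $(P_y,y^*)$ of $\mathcal{B}^*$ is exactly $Z_y$. We have $H^1(E,\fg_{P_y})\cong\fz_y=\operatorname{Lie}Z_y$. By the slice theorem, $\mathcal{B}^*\to Y^*/W$ is locally
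\begin{equation}\label{eq:local}
[\fz_y/Z_y]\times\CC\to(\fz_y/\!/Z_y)\times\CC .
\end{equation}

\emph{Step 2: the cameral curve.} Let $\Delta\subset\CC^{r+1}$ be the closure of the image of the divisors $\alpha(y)=0$. Fix $L$. The evaluation map
\[
\bigoplus_i H^0(L^{g_i})\to\bigoplus_i L^{g_i}_c
\]
is onto, except when $k=1$ and $L=\OO(c)$. At that one point its image is the subspace where the coordinates of weight one vanish.

We check that this subspace is not contained in $\Delta$, using the points found in \cite{BDL}. When $k=1$ the Dynkin diagram of $G$ has a subdiagram $G_2$, $B_3$ or $D_4$; let $\Lambda_0$ be its coroot lattice. There is a two-torsion point $y_0\in\Lambda_0\otimes E$ on which no root of the subdiagram vanishes. Its standard coordinates are the three points of order two, together with $0$ for $D_4$. Add to it a general point of $\Lambda_0^\perp\otimes E$. No root of $G$ vanishes on the sum $y$, so $W$ acts freely on the orbit of $y^*$. But $y$ is fixed by the element of $W$ that is $-1$ on $\Lambda_0$ and $1$ on $\Lambda_0^\perp$. This element must send $y^*$ to $-y^*$. Hence all $z_i$ of odd weight vanish at $y^*$, although its image is not on $\Delta$.

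By Bertini's theorem, a general $b$ therefore has no common zero, avoids the points where two positive roots vanish, and is transverse to $\Delta$. Pulling back $Y^*\to Y^*/W$ gives a smooth $W$-cover $\nu:\widetilde C\to C$. Every reflection has a fixed point on $\widetilde C$, because each component of $\Delta$ has an equation of positive degree and $\deg L>0$.

The curve $\widetilde C$ is connected. Indeed, as $b$ varies, the total space of these curves is irreducible, since the evaluation map is linear and generically onto. So monodromy in $b$ is transitive on the components of $\widetilde C$. It commutes with $W$, so all components have the same stabilizer in $W$. This stabilizer contains every reflection, and hence equals $W$.

\emph{Step 3: the lifts.} Along $b$, each $Z_y$ has semisimple rank at most one. By transversality, the $\mathfrak{sl}_2$-component of a local lift in \eqref{eq:local} has a determinant with at most simple zeros, so that component never vanishes. Thus lifts exist locally, take regular values, and are locally conjugate. They form a gerbe on $C$ whose band is the sheaf $J$ of regular centralizers. By \cite{DG}, $J$ is the sheaf of $W$-equivariant holomorphic maps $u:\widetilde C\to T$ such that $\alpha(u)=1$ at the fixed points of $s_\alpha$.

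Let $\mathcal{T}=\nu_*(\Lambda\otimes\OO^*_{\widetilde C})$. The complex
\[
\bigoplus_{w\in W}\mathcal{T}\xrightarrow{\ (w-1)\ }\mathcal{T}\xrightarrow{\ \Nm\ }J\longrightarrow0
\]
is exact away from finitely many points. We have $H^2(C,\mathcal{T})=0$. The functor $H^2(C,\cdot)$ is right exact, and is unaffected by kernels and cokernels with finite support. So $H^2(J)=H^2(\Ker\Nm)=0$. Consequently global lifts exist, their isomorphism classes form a torsor under $H^1(J)$, and
\[
\Nm:\Lambda\otimes\Pic\widetilde C\to H^1(J)
\]
is onto.

Let $p\in\widetilde C$ be fixed by $s_\alpha$, with a local coordinate $\zeta$ such that $s_\alpha^*\zeta=-\zeta$. The norm of $\alpha^\vee\otimes\OO(p)$ has transition function $\alpha^\vee(\zeta)\,\alpha^\vee(-\zeta)^{-1}=\alpha^\vee(-1)$ near $p$. This extends across $p$ as a section of $J$, since $\alpha(\alpha^\vee(-1))=1$. So that norm is trivial. The coroots generate $\Lambda$, hence the connected group $\Lambda\otimes\Pic^0\widetilde C$ already maps onto $H^1(J)$. Thus any two lifts are joined by a connected family of lifts.

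\emph{Step 4: stability.} Let $P$ be a lift. On a general fiber, $\fg_P$ is the sum of $\ft\otimes\OO$ and non-trivial line bundles of degree zero, where $\ft=\operatorname{Lie}T$. So any proper parabolic reduction has $c_1(\fn)\cdot f\leq0$. Suppose equality holds. Then $\fn$ is a direct summand on the general fiber. It has no trivial summand, because $\ft$ contains no non-zero nilpotents. Hence $\ft$ lies in the parabolic algebra $\fn^\perp$. The trace of $\ft$ on $\fn$ is a non-zero weight that is invariant under the monodromy of $\nu$. This is impossible, since that monodromy is all of $W$. By (ii) of \S\ref{ss:product}, $P$ is stable. \qed

\subsection{The proof of Lemma~\ref{lem:bdry}}
The bundle $P'$ is induced from a stable bundle for a Levi subgroup, with Lie algebra $\fl$. Write $\fg=\fl\oplus\fn\oplus\fn^\vee$, let $\fz$ be the center of $\fl$, and let $z=\dim\fz$. We use the same letters for the associated bundles. Then $h^0(\fl)=h^2(\fl)=z$, and
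\[
-\chi(\fl)-2\chi(\fn)=2(k-\ell)h^\vee .
\]
Countably many miniversal families contain all such bundles. So the pairs lie in countably many families of dimension at most
\[
h^1(\fl)+2\ell=2d-2\epsilon,\qquad \epsilon=\ell(h^\vee-1)-\chi(\fn)-z .
\]
We must show that the integer $\epsilon$ is positive. Suppose $\epsilon\leq0$, and recall that $\chi(\fn)\leq0$ and $z\leq r\leq h^\vee-1$.

If $\ell\geq1$, these inequalities force $\ell=1$, $\chi(\fn)=0$ and $z=r=h^\vee-1$. Then $P'$ is flat, $k=1$, and $G$ is $SU(n)$ or $Sp(n)$. This pair is not admissible.

Now let $\ell=0$, so that $\fl\neq\fg$ and $-\chi(\fn)\leq z$. Let $\fk\subset\fl$ be the complexified holonomy algebra, which is non-zero. Decompose $\fn$ into stable summands, each inside a weight space of $\fz$. We have $\fg=\fg^{\fk}\oplus[\fk,\fg]$, so the subalgebra generated by $[\fk,\fg]$ is a non-zero ideal, and equals $\fg$. An element of $\fz$ that acts trivially on the non-flat summands of $\fn$ centralizes $[\fk,\fg]$, and is therefore zero. So there are at least $z$ non-flat summands, and each must have $\chi=-1$.

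By \eqref{eq:chi1}, $\fk$ acts by scalars on every summand. Since $\fl$ acts faithfully on $\fn$, it follows that $\fk$ commutes with the holonomy group, so $\fk\subset H^0(\fl)=\fz$. Then $\fl$ is flat, and $kh^\vee=-\chi(\fn)\leq z<h^\vee$. This contradiction proves the lemma. \qed

\end{document}
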